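\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\def\bN{\mathbb N}
\def\oN{\overline{\mathbb N}}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\ii{\mathrm i}
\def\Pm{P^{\mathrm{min}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Smoothing times of birth and death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that an explosive birth and death process is either a Doob process or a Feller process on $\bN\cup\{\infty\}$, and described the generator in the second case by a non-local boundary condition at $\infty$. We strengthen this theorem by determining when the semigroup carries every bounded function into the domain of the generator. The semigroup is always compact and strong Feller. Whatever the boundary condition, it has the above smoothing property at all times larger than
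\[
T=\limsup_{k\to\infty}\frac{m_k^3\log(1/m_k)}{2\pi^2v_k},
\]
where $m_k$ and $v_k$ are the mean and the variance of the explosion time from $k$. As the boundary condition varies, the time at which smoothing sets in takes exactly the values in $[0,T]$, and it equals $T$ for a generic jumping measure. If $T<\infty$, we compute this time for each boundary condition. In general the eigenvalues determine it up to a factor $3/2$, and this factor is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a birth-death density matrix on $\bN=\{0,1,\dots\}$, acting on functions by
\[
QF(k)=a_kF(k-1)-q_kF(k)+b_kF(k+1),
\]
where $a_0=0$, all other rates are positive, and $q_k=a_k+b_k$. Its speed measure $\mu$ and scale function $c$ are given by $\mu_0=1$, $a_{k+1}\mu_{k+1}=b_k\mu_k$, $c_0=0$ and $c_{k+1}-c_k=1/(2b_k\mu_k)$. A \emph{$Q$-process} $X$ is a Markov chain whose transition matrix $P_t=(p_{ij}(t))$ is standard and satisfies $P_t'=QP_t$. Write $\eta$ for its first flying time, that is, the explosion time, and put
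\[
m_k:=\bE_k\eta,\qquad v_k:=\Var_k\eta .
\]
We always assume $m_0<\infty$. This means that $\infty$ is regular or an exit, and it is precisely the case in which there is more than one $Q$-process.

By the work of Feller \cite{F59} and Yang (see \cite[Chapter~7]{WY92}), the $Q$-processes are parametrized by triples $(\nu,\gamma,\beta)$, consisting of a jumping measure on $\bN$, a killing coefficient and a reflecting coefficient. The parametrization is recalled in Appendix~\ref{APP}. Using the Ray-Knight compactification, Li \cite[Corollary~5.2 and Theorem~6.3]{L22} showed that a $Q$-process which is not a Doob process is a Feller process on $\oN:=\bN\cup\{\infty\}$, and that its generator is $Q$ on the domain
\begin{equation}\label{eq:dom}
\cD_X:=\Big\{F\in\cD(Q):\frac\beta2F^+(\infty)+\sum_k\nu_k\big(F(\infty)-F(k)\big)+\gamma F(\infty)=0\Big\}.
\end{equation}
Here $\cD(Q):=\{F\in C(\oN):QF\in C(\oN)\}$ and $F^+(k):=(F(k+1)-F(k))/(c_{k+1}-c_k)$. We define $\cD_X$ by \eqref{eq:dom} for Doob processes as well. In later papers Li represented all $Q$-processes as time changes of Feller's Brownian motions \cite{L24a}, and studied the semigroups of Doob processes and the weak approximation of general $Q$-processes \cite{L24b}.

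Li's theorem guarantees that $P_tf$ satisfies the boundary condition when $f\in\cD_X$. For a parabolic problem one expects more, namely that $P_tf\in\cD_X$ for \emph{every} bounded $f$. For uniformly elliptic diffusions which return instantaneously from the boundary, Arendt, Kunkel and Kunze \cite{AKK16} proved this for all $t>0$, together with compactness and the strong Feller property. To our knowledge the question has not been settled for birth and death processes, where there is no ellipticity and $\nu$ may be infinite.

We answer it without further assumptions on $Q$ or on the triple. Compactness and the strong Feller property always hold. The inclusion $P_t\ell^\infty\subset\cD_X$, on the other hand, may hold at once, only after a positive waiting time, or never. The possible waiting times form an interval whose endpoint is an explicit function of the rates.

Several of our tools are classical. The link between differentiability of a semigroup and logarithmic regions in the resolvent set is due to Pazy \cite{P68}. The description of passage times by eigenvalues goes back to Karlin and McGregor \cite{KM59}, and the two representations of $\eta$ in Section~\ref{SEC3} are versions of those of Kent \cite{K82} and Yamazato \cite{Y90}. The main additional step is Lemma~\ref{LMcomp}, which controls the characteristic function of $\eta$ by its first two moments from a different starting point.

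Section~\ref{SEC2} contains the statements and some examples. Sections~\ref{SEC3} and~\ref{SEC4} provide estimates near the imaginary axis. They are applied to a single $Q$-process in Section~\ref{SEC5} and to the family of all $Q$-processes in Section~\ref{SEC6}. Section~\ref{SEC7} deals with finite jumping measures.

\subsection*{Notations}
Measures on $\bN$ are row vectors with the $\ell^1$-norm $\|\cdot\|_1$, and $|\nu|:=\sum_k\nu_k$. For a matrix $A$ we put $\|A\|:=\sup_i\sum_j|A_{ij}|$. The minimal $Q$-process has transition matrix $\Pm_t$ and resolvent $\Phi_\lambda$, and $u_\lambda(k):=\bE_ke^{-\lambda\eta}$. The hitting time of $j$ before $\eta$ is $\sigma_j$, with $\sigma_j=\infty$ if there is no such visit. Constants $C$ may depend on $Q$, on the triple and on parameters that have been fixed. Terms $o(1)$ as $\tau\to\infty$ are uniform in the states and in $\lambda$ within the stated range.

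\section{Main results and heuristics}\label{SEC2}

\subsection{Smoothing times}
Since $QP_{t+r}=(QP_t)P_r$, the quantity $\|QP_t\|=\sup_i\sum_j|p'_{ij}(t)|$ is non-increasing in $t$. Define the \emph{smoothing time} of $X$, and a constant depending only on $Q$, by
\[
t_X:=\inf\{t>0:\|QP_t\|<\infty\},\qquad
T:=\limsup_{k\to\infty}\frac{m_k^3\log(1/m_k)}{2\pi^2v_k}.
\]
Both take values in $[0,\infty]$. Let $\cN$ be the set of non-zero positive measures $\nu$ with $\|\nu\|_m:=\sum_km_k|\nu_k|<\infty$. It is a Baire space under this norm. Each $\nu\in\cN$ determines an honest $Q$-process $X^\nu$ with triple $(\nu,0,0)$, whose transition matrix we denote by $P^\nu_t$.

\begin{theorem}\label{THM1}
\begin{itemize}
\item[(1)] For every $Q$-process and every $t>0$, $P_t$ is a compact operator from $\ell^\infty$ into $C(\oN)$. If $t>t_X$, then $P_t\ell^\infty\subset\cD_X$. If $0<t<t_X$, then $P_tf\notin\cD(Q)$ for some $f\in C(\oN)$.
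\item[(2)] The set of smoothing times of all $Q$-processes is exactly $[0,T]$.
\item[(3)] For all $\nu$ in a dense $G_\delta$ subset of $\cN$, $X^\nu$ is a Feller $Q$-process with smoothing time $T$.
\end{itemize}
\end{theorem}

In particular, $P_t\ell^\infty\subset\cD_X$ holds for all $t>0$ and all boundary conditions if and only if $m_k^3\log(1/m_k)=o(v_k)$.

\subsection{A given boundary condition}
The \emph{characteristic function} of the triple is
\[
\Delta(\lambda):=\gamma+\sum_k\nu_k\big(1-u_\lambda(k)\big)+\beta\lambda\sum_k\mu_ku_\lambda(k),\qquad\lambda>0.
\]
We shall see that it extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and that its zeros there are eigenvalues. Put
\[
s_X:=\limsup_{\Delta(\lambda)=0,\ \Im\lambda\to\infty}\frac{\log\Im\lambda}{|\Re\lambda|},
\]
with $s_X:=0$ if the imaginary parts of the zeros are bounded.

\begin{theorem}\label{THM2}
\begin{itemize}
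\item[(1)] Every $Q$-process satisfies $s_X\le t_X\le\frac32s_X$.
\item[(2)] If $T<\infty$, then every $Q$-process satisfies
\[
t_X=s_X=\limsup_{\tau\to\infty}\Big|\frac{\Delta'(\ii\tau)}{\Delta(\ii\tau)}\Big|\log\tau\le T .
\]
\item[(3)] For a suitable $Q$ there is a Doob process with $s_X=2$ and $t_X=3$.
\end{itemize}
\end{theorem}

Part (1) gives necessary and sufficient conditions for $t_X=0$ and for $t_X<\infty$. Part (3) shows that the factor $3/2$ cannot be lowered, and that the hypothesis in (2) cannot be dropped. For finite jumping measures there is a different threshold.

\begin{theorem}\label{THM3}
If $\limsup_km_k\log(1/v_k)<\infty$, then $t_X=0$ for every $Q$-process with $|\nu|<\infty$. Otherwise $t_X=\infty$ for some honest Doob process.
\end{theorem}

\subsection{Examples}\label{SECex}
Let $e_j$ and $e_j^{(2)}$ be the first two moments of $\sigma_{j+1}$ under $\bP_j$. Conditioning on the first jump gives
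\[
e_j=\frac1{b_j}+\frac{a_j}{b_j}e_{j-1},\qquad e^{(2)}_j=2e_j^2+\frac{a_j}{b_j}e^{(2)}_{j-1}.
\]
Moreover $m_k=\sum_{j\ge k}e_j$ and $v_k=\sum_{j\ge k}(e_j^{(2)}-e_j^2)$. Thus $T$ is explicit in the rates.

Suppose that $a_k=\rho b_k$ for $k\ge1$, where $0<\rho<1$, and that $b_{k+1}/b_k\to1$. Then $e_j\sim1/((1-\rho)b_j)$ and $e^{(2)}_j-e_j^2\sim e_j^2(1+\rho)/(1-\rho)$. If $b_k$ varies regularly with index $p>1$, it follows that
\[
\frac{m_k^3\log(1/m_k)}{v_k}\sim\frac{2p-1}{(p-1)^2}\,\frac{k^2\log k}{q_k},
\qquad\text{so that}\qquad
T=\frac3{2\pi^2}\limsup_{k\to\infty}\frac{k^2\log k}{q_k}.
\]
For quadratic rates a generic $X^\nu$ therefore never smooths, while for $q_k\sim Ak^2\log k$ it starts to do so at time $3/(2\pi^2A)$. For $b_k\sim k\log^pk$ with $p>1$, the condition of Theorem~\ref{THM3} holds if and only if $p\ge2$.

\subsection{Origin of the constant}
The following explanation is not used in the proofs. If $\nu$ has a heavy atom at a large state $k$, the process runs many times through the cycle $k\to\infty\to k$. By time $t$ it has made about $t/m_k$ turns and has accumulated a variance $tv_k/m_k$. Its law therefore oscillates with frequency $2\pi/m_k$ and amplitude about $\exp(-2\pi^2tv_k/m_k^3)$. The time derivative is of the order of the product of these two numbers, and $T$ is the time beyond which the product stays bounded in $k$. The main work is to show that no combination of cycles, reflection and killing is worse than a single cycle.

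\section{Laplace transform of the first flying time}\label{SEC3}

\subsection{Two representations}
Put $h_\lambda(i,j):=\bE_i[e^{-\lambda\sigma_j};\sigma_j<\infty]$. By \cite{KM59}, under $\bP_0$ the time $\sigma_j$ is a sum of independent exponential variables, whose rates are the eigenvalues of $-Q$ restricted to $\{0,\dots,j-1\}$. The eigenvalues for $j$ and for $j+1$ interlace. Since $h_\lambda(j,j+1)=h_\lambda(0,j+1)/h_\lambda(0,j)$ and $\log(1+\lambda/\theta)=\int_\theta^\infty\frac{\lambda\,dr}{r(r+\lambda)}$, we get
\[
-\log h_\lambda(j,j+1)=\int_{A_j}\frac{\lambda\,dr}{r(r+\lambda)},
\]
where $A_j\subset(0,\infty)$ is a finite union of intervals containing a half-line. With $n_k:=\sum_{j\ge k}1_{A_j}$ this gives $u_\lambda(k)=e^{-L_k(\lambda)}$, where
\begin{equation}\label{eq:L}
L_k(\lambda)=\int_0^\infty\frac{\lambda\,n_k(r)}{r(r+\lambda)}dr,\qquad
m_k=\int_0^\infty\frac{n_k(r)}{r^2}dr,\qquad v_k=2\int_0^\infty\frac{n_k(r)}{r^3}dr .
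\end{equation}
Hence $L_k$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, and $|L_k|\le Cm_k$ on compact subsets. For $\tau>0$ write $L_k(\ii\tau)=B_k+\ii\varphi_k$, that is,
\[
B_k=B_k(\tau)=\int_0^\infty\frac{\tau^2n_k(r)}{r(r^2+\tau^2)}dr,\qquad
\varphi_k=\varphi_k(\tau)=\int_0^\infty\frac{\tau\,n_k(r)}{r^2+\tau^2}dr\le\tau m_k .
\]
Both decrease in $k$. By dominated convergence $\varphi_0/\tau\to0$ as $\tau\to\infty$. For fixed $k$ we have $B_k/\log\tau\to\infty$, because $n_k(r)\to\infty$ as $r\to\infty$. Note also that
\begin{equation}\label{eq:axis}
|L_k'(\ii\tau)|\le\varphi_k/\tau,\qquad|L_k(\ii\tau)-\ii\tau m_k|\le\tau^2v_k/2 .
\end{equation}

The minimal process is $\mu$-symmetric and transient. By the spectral theorem,
\[
S_k(\lambda):=\frac{\Phi_\lambda(k,k)}{\Phi_0(k,k)}=\int\frac r{r+\lambda}\,\varsigma_k(dr)
\]
for a probability measure $\varsigma_k$ on $(0,\infty)$. Splitting the path at the last exit from $k$ gives the second representation,
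\begin{equation}\label{eq:last}
u_\lambda(k)=S_k(\lambda)\,\bE_{k+1}[e^{-\lambda\eta}\mid\sigma_k=\infty],\qquad\Re\lambda\ge0 .
\end{equation}

\subsection{Logarithmic discs}
For $y>0$ let $D_y(\tau):=\{\lambda:|\lambda-\ii\tau|\le y\log\tau\}$.

\begin{lemma}\label{LMdisc}
Fix $y>0$. For large $\tau$, all $\lambda\in D_y(\tau)$ and all $k$,
\begin{gather}
|L_k'(\lambda)|\le(1+o(1))\varphi_k/\tau,\qquad|L_k''(\lambda)|\le3\varphi_k/\tau^2,\label{eq:d1}\\
|u_\lambda(k)|\le e^{-B_k}\tau^{(y+o(1))\varphi_k/\tau}\le e^{-B_k}\tau^{o(1)},\label{eq:d2}\\
|L_k(\lambda)-\lambda m_k|\le|\lambda|^2v_k,\qquad|L_k'(\lambda)-m_k|\le C\tau v_k.\label{eq:d3}
\end{gather}
For fixed $k$, $u_\lambda(k)\to0$ uniformly on $D_y(\tau)$ as $\tau\to\infty$. Furthermore, $t\mapsto\Pm_t$ is infinitely differentiable on $(0,\infty)$ in the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
On $D_y(\tau)$ we have $|r+\lambda|=(1+o(1))|r+\ii\tau|$, uniformly in $r>0$. Thus \eqref{eq:d1} and \eqref{eq:d3} follow from \eqref{eq:L}. Integrating $L_k'$ from $\ii\tau$ to $\lambda$ gives \eqref{eq:d2}, and hence $u_\lambda(k)\to0$.

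These estimates and \eqref{eq:axis} use only the positivity of $n_k$. For $j\ge k$ they therefore hold for $L_k-L_j$, with the corresponding differences on the right-hand sides. In particular $|h_\lambda(k,j)|\le\tau^{o(1)}$. By the strong Markov property and symmetry,
\[
\Phi_\lambda(i,j)=\Phi_0(i,j)\,h_\lambda(i\wedge j,i\vee j)\,S_{i\vee j}(\lambda).
\]
This continues each entry holomorphically. Since $\|\Phi_0\|=m_0$, we obtain $\|\Phi_\lambda\|\le\tau^{o(1)}$ on $D_y(\tau)$. In the inversion formula
\[
\int_0^t(t-s)\Pm_s\,ds=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}e^{\lambda t}\Phi_\lambda\frac{d\lambda}{\lambda^2}
\]
we may therefore move the two ends of the contour to the curve $\Re\lambda=-y\log|\Im\lambda|$, on which $|e^{\lambda t}|=|\Im\lambda|^{-yt}$. As $y$ is arbitrary, the integral can be differentiated in norm any number of times at each $t>0$.
\end{proof}

\subsection{Comparison with mean and variance}
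The moments $m_k$ and $v_k$ may be dominated by rare long excursions below $k$, which hardly affect $u_{\ii\tau}(k)$. We remove this effect by moving the starting point upwards.

\begin{lemma}\label{LMcomp}
Let $\tau\ge2$, $k\in\bN$ and $\kappa:=(e^{2B_k}-1)^{1/2}$. There exists $j>k$ such that
\[
\tau^2v_j\le\kappa^2+C\tau^{-2},\qquad\varphi_k\le\tau m_j+C\kappa\log\tau ,
\]
where $C$ depends only on $m_0$.
\end{lemma}

\begin{proof}
Put $p_l:=h_0(l+1,l)=(c_\infty-c_{l+1})/(c_\infty-c_l)$, where $c_\infty:=\lim c_l<\infty$. Let $j>k$ be the first state with $\bP_j(\sigma_k<\infty)=p_k\cdots p_{j-1}\le\tau^{-8}$.

Conditioned on $\{\sigma_k=\infty\}$, the minimal process is a birth and death process on $\{k+1,k+2,\dots\}$. Its passage times from $k+1$ are sums of independent exponential variables, and any such sum $Z$ satisfies $|\bE e^{-\ii\tau Z}|^{-2}\ge1+\tau^2\Var Z$. Passing to the limit and using \eqref{eq:last}, we find
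\[
\tau^2\Var_j(\eta\mid\sigma_k=\infty)\le\tau^2\Var_{k+1}(\eta\mid\sigma_k=\infty)\le\kappa^2 .
\]
The first inequality holds because successive passage times are independent. Let $M:=\bE_j[\eta\mid\sigma_k=\infty]\le2m_0$. Kac's moment formula gives $\bE_j\eta^4\le24m_0^4$. By the Cauchy-Schwarz inequality,
\[
v_j\le\bE_j(\eta-M)^2\le\kappa^2\tau^{-2}+\bE_j[(\eta-M)^2;\sigma_k<\infty]\le\kappa^2\tau^{-2}+C\tau^{-4}.
\]

For the second assertion let $l\ge k$. The integral representation of $S_l$ and Jensen's inequality give
\[
|S_l(\ii\tau)|\le\sqrt2S_l(\tau),\qquad|S_l(\ii\tau)|^2+(1-S_l(\tau))^2\le1 .
\]
By \eqref{eq:last}, $|S_l(\ii\tau)|\ge e^{-B_l}\ge e^{-B_k}$. Hence $1/S_l(\tau)-1\le\sqrt2\kappa$. On the other hand, conditioning on the first jump shows that for $\alpha\ge0$,
\[
\frac{b_l}{h_\alpha(l,l+1)}=\alpha+q_l-a_lh_\alpha(l-1,l)=\frac1{\Phi_\alpha(l,l)}+b_lh_\alpha(l+1,l).
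\]
Taking $\alpha=0$ gives $1/\Phi_0(l,l)=b_l(1-p_l)$. Taking $\alpha=\tau$ and using $h_\tau(l+1,l)\le p_l$, we get
\[
L_l(\tau)-L_{l+1}(\tau)\le\frac1{h_\tau(l,l+1)}-1\le(1-p_l)\Big(\frac1{S_l(\tau)}-1\Big)\le\sqrt2\kappa(1-p_l).
\]
By the minimality of $j$, $\sum_{l=k}^{j-1}(1-p_l)\le1+8\log\tau$. Finally, $r(r+\tau)\le2(r^2+\tau^2)$ implies $\varphi_k-\varphi_j\le2(L_k(\tau)-L_j(\tau))$. Since $\varphi_j\le\tau m_j$, the assertion follows.
\end{proof}

\begin{lemma}\label{LMdamp}
Assume $T<\infty$. Then $\varphi_ke^{-B_k}\le C\tau^{1/3}$ for all $k$ and all $\tau\ge2$. Moreover, for each fixed $K>0$,
\begin{equation}\label{eq:damp}
\frac{\varphi_k\log\tau}{\tau(e^{B_k}-1)}\le\frac{4\pi^2T}{K^2}+o(1)\qquad\text{whenever }\varphi_k\ge K .
\end{equation}
\end{lemma}

\begin{proof}
Since $T<\infty$, we have $m_j^3\le Cv_j$ for all $j$. With $\kappa$ and $j$ as in Lemma~\ref{LMcomp}, this gives
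\begin{equation}\label{eq:phi}
\varphi_k\le C\big(\tau^{1/3}\kappa^{2/3}+\kappa\log\tau+\tau^{-1/3}\big).
\end{equation}
The first assertion follows because $e^{B_k}=(1+\kappa^2)^{1/2}$.

If $\kappa\ge\tau^{-1/4}$, then \eqref{eq:phi} and $e^{B_k}-1\ge(\kappa\wedge\kappa^2)/3$ show that the left-hand side of \eqref{eq:damp} is $O(\tau^{-1/3}\log\tau)$.

Suppose that $\kappa<\tau^{-1/4}$ and $\varphi_k\ge K$, and fix $T'>T$. Then $\tau m_j\ge(1-o(1))\varphi_k$. Also $v_j=o(1)$, so $j$ is large and $2\pi^2T'v_j\ge m_j^3\log(1/m_j)$. As $x^2\log(1/x)$ increases near $0$, we have $\tau^2m_j^2\log(1/m_j)\ge(1-o(1))K^2\log\tau$. Therefore
\[
\kappa^2\ge\tau^2v_j-C\tau^{-2}\ge(1-o(1))\frac{K^2\varphi_k\log\tau}{2\pi^2T'\tau}.
\]
Since $e^{B_k}-1=(1-o(1))\kappa^2/2$, we obtain \eqref{eq:damp} on letting $T'\downarrow T$.
\end{proof}

\section{Characteristic functions of boundary conditions}\label{SEC4}

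Fix a triple. When $\infty$ is regular, the constant $1$ belongs to $L^2(\mu)$. Since $u_\lambda=1-\lambda\Phi_\lambda1$, the spectral theorem gives
\[
z(\lambda):=\lambda\sum_k\mu_ku_\lambda(k)=\int\frac{r\lambda}{r+\lambda}\,\varsigma(dr)
\]
for a finite non-zero measure $\varsigma$ on $(0,\infty)$. When $\infty$ is an exit, $\beta=0$ and all terms involving $z$ are omitted. From the integral we read off that
\begin{equation}\label{eq:z}
\tau|z'(\ii\tau)|\le\Im z(\ii\tau)\le2z(\tau),
\end{equation}
that $\Re z(\ii\tau)$ is positive and increasing, and that $|z'|\le C$ and $|z''|\le C/\tau$ on $D_y(\tau)$.

Together with \eqref{eq:L}, this extends $\Delta$ to $\mathbb C\setminus(-\infty,0]$. On the imaginary axis each summand of $\Delta$ has non-negative real part, and
\begin{equation}\label{eq:low}
|\Delta(\ii\tau)|\ge\gamma+\sum_k\nu_k(1-e^{-B_k})+\beta\Re z(\ii\tau)\ge1/C,\qquad\tau\ge1 .
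\end{equation}

\begin{lemma}\label{LMharnack}
If $0<y<1/s_X$, then $|\Delta(\lambda)|\ge\tau^{-o(1)}|\Delta(\ii\tau)|$ on $D_y(\tau)$.
\end{lemma}

\begin{proof}
Choose $y<y_1<1/s_X$ and $\varepsilon>0$. For large $\tau$ the disc $D_{y_1}(\tau)$ contains no zero of $\Delta$. On this disc $|\Delta'|\le\tau^{o(1)}$, by Lemma~\ref{LMdisc} and $\sum\nu_km_k<\infty$. In view of \eqref{eq:low}, the harmonic function $\log(\tau^\varepsilon|\Delta(\ii\tau)|/|\Delta(\lambda)|)$ is positive there for large $\tau$. Its value at the centre is $\varepsilon\log\tau$. By Harnack's inequality it is at most $\frac{y_1+y}{y_1-y}\varepsilon\log\tau$ on $D_y(\tau)$. Now let $\varepsilon\downarrow0$.
\end{proof}

\begin{proposition}\label{PROfin}
Assume $T<\infty$, and put $\Theta(\tau):=|\Delta'(\ii\tau)/\Delta(\ii\tau)|\log\tau$.
\begin{itemize}
\item[(1)] For each $y>0$, $\Delta(\lambda)=\Delta(\ii\tau)+(\lambda-\ii\tau)\Delta'(\ii\tau)+o(1)$ on $D_y(\tau)$.
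\item[(2)] $s_X=\limsup_{\tau\to\infty}\Theta(\tau)\le T$.
\item[(3)] $\Theta(\tau)\to0$ as $\tau\to\infty$ within the set $\{\tau:\Delta(\tau)\le2\tau/\log^2\tau\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Lemmas~\ref{LMdisc} and~\ref{LMdamp}, on $D_y(\tau)$ we have
\[
|\Delta''(\lambda)|\le\tau^{-1+o(1)}\sum_k\nu_km_k(1+\varphi_k)e^{-B_k}+C/\tau\le\tau^{-2/3+o(1)}.
\]
Taylor's formula gives the claim.

(2) If there are zeros $\lambda$ with $\tau=\Im\lambda\to\infty$ and $|\Re\lambda|\le y\log\tau$, then (1) and \eqref{eq:low} give $\limsup\Theta\ge1/y$. Conversely, suppose that $\Theta(\tau)\ge1/y$ along a sequence $\tau\to\infty$, and let $y_1>y$. The affine function in (1) vanishes at a point of $D_y(\tau)$, and its modulus on the boundary of $D_{y_1}(\tau)$ is at least $(y_1/y-1)|\Delta(\ii\tau)|$. By Rouch\'e's theorem $\Delta$ has a zero in $D_{y_1}(\tau)$, so $s_X\ge1/y_1$. Hence $s_X=\limsup\Theta$.

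For $K>0$ put
\[
H_K:=\sum_{k:\,\varphi_k<K}\nu_k\varphi_ke^{-B_k}+\beta\Im z(\ii\tau).
\]
By \eqref{eq:axis} and \eqref{eq:z}, $\tau|\Delta'(\ii\tau)|\le H_K+\sum_{\varphi_k\ge K}\nu_k\varphi_ke^{-B_k}$. Applying \eqref{eq:damp} and then \eqref{eq:low} to the last sum, we obtain
\begin{equation}\label{eq:Theta}
\Theta(\tau)\le\frac{4\pi^2T}{K^2}+o(1)+\frac{H_K\log\tau}{\tau|\Delta(\ii\tau)|}.
\end{equation}
Let $\pi<K<2\pi$, and write
\[
Z_k:=1-u_{\ii\tau}(k)=1-e^{-B_k}\cos\varphi_k+\ii e^{-B_k}\sin\varphi_k .
\]
If $\pi/2<\varphi_k<K$, then $\Re Z_k$ is bounded away from $0$. These states contribute at most $C|\Delta(\ii\tau)|$ to $H_K$. If $\varphi_k\le\pi/2$, then $\varphi_ke^{-B_k}\le2\Im Z_k$. Furthermore,
\begin{align*}
\sum_{\varphi_k\le\pi/2}\nu_k\Im Z_k+\beta\Im z(\ii\tau)
&=\Im\Delta(\ii\tau)-\sum_{\varphi_k>\pi/2}\nu_k\Im Z_k\\
&\le|\Delta(\ii\tau)|+\big(2\tau\|\nu\|_m|\Delta(\ii\tau)|\big)^{1/2}.
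\end{align*}
Here we used the Cauchy-Schwarz inequality, the bound $|Z_k|^2\le2\Re Z_k$, and the fact that $\tau m_k>1$ when $\varphi_k>\pi/2$. By \eqref{eq:low}, the last term of \eqref{eq:Theta} is thus $O(\tau^{-1/2}\log\tau)$. Letting $K\uparrow2\pi$ gives $\limsup\Theta\le T$.

(3) Fix any $K>0$. If $\varphi_k<K$, then $\varphi_k\le K\wedge2L_k(\tau)\le C(1-u_\tau(k))$. With \eqref{eq:z} this gives $H_K\le C\Delta(\tau)$. On the set in question, the last term of \eqref{eq:Theta} therefore tends to $0$. Now let $K\to\infty$.
\end{proof}

\section{Smoothing time of a given birth and death process}\label{SEC5}

\subsection{Compactness and the domain of the generator}
For $t>0$ let $\pi_t$ be the law on $\bN$ at time $t$ of the Ray process started from $\infty$. By Appendix~\ref{APP}, this process does not charge $\infty$ at almost every time, and the process started in $\bN$ does not charge it at any fixed time. By the Markov property the former holds at every $t>0$. Hence $\pi_{t+r}=\pi_tP_r$, and $\pi_t$ is continuous in $\ell^1$ on $(0,\infty)$. Inverting the resolvent formula \eqref{eq:res} gives
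\begin{equation}\label{eq:first}
\delta_iP_t=\delta_i\Pm_t+\bE_i[\pi_{t-\eta};\eta<t].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM1}~(1)]
As $m_i\to0$, \eqref{eq:first} shows that $\|\delta_iP_t-\pi_t\|_1\to0$ when $i\to\infty$. The rows of $P_t$ thus extend to a continuous map from $\oN$ to $\ell^1$. By the Arzel\`a-Ascoli theorem, $P_t:\ell^\infty\to C(\oN)$ is compact.

Suppose that $\|QP_s\|<\infty$. Then $\|P_{s+h}-P_s\|\le h\|QP_s\|$, and dominated convergence gives
\begin{equation}\label{eq:comm}
QP_{s+r}=P_r(QP_s),\qquad r\ge0 .
\end{equation}
Let $t>s$, $f\in\ell^\infty$ and $F:=P_tf$. By \eqref{eq:comm}, $QF\in C(\oN)$ and $\frac d{dr}P_rF=P_rQF$ pointwise. Hence $F=R_1(F-QF)\in R_1C(\oN)\subset\cD_X$, where $R_\alpha$ is the resolvent of $X$. Conversely, if $QP_tf$ is bounded for every $f\in C(\oN)$, then $\|QP_t\|<\infty$ by the uniform boundedness principle.
\end{proof}

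\begin{lemma}\label{LMeig}
If $\Im\lambda>0$ and $\Delta(\lambda)=0$, then $\|QP_t\|\ge|\lambda|e^{t\Re\lambda}$ for all $t>0$. In particular $s_X\le t_X$.
\end{lemma}

\begin{proof}
For $\alpha,\lambda>0$ the resolvent equation gives $(\alpha-\lambda)\Phi_\alpha u_\lambda=u_\lambda-u_\alpha$ and $(\alpha-\lambda)\xi_\alpha u_\lambda=\Delta(\alpha)-\Delta(\lambda)$, with $\xi_\alpha$ as in Appendix~\ref{APP}. By \eqref{eq:res},
\[
(\alpha-\lambda)R_\alpha u_\lambda=u_\lambda-u_\alpha\Delta(\lambda)/\Delta(\alpha).
\]
This identity extends to $\lambda\in\mathbb C\setminus(-\infty,0]$, where $u_\lambda$ is locally uniformly bounded in $\ell^\infty$. At a zero of $\Delta$ it yields $P_tu_\lambda=e^{\lambda t}u_\lambda$, and so $QP_tu_\lambda=\lambda e^{\lambda t}u_\lambda$.
\end{proof}

\subsection{Reduction to a renewal measure}

\begin{lemma}\label{LMlip}
Let $0<\varepsilon<t$. If $r\mapsto\pi_r\in\ell^1$ is Lipschitz on $[t-\varepsilon,\infty)$ with constant $M$, then $\|QP_t\|\le M+2\|Q\Pm_\varepsilon\|<\infty$.
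\end{lemma}

\begin{proof}
Put $\vartheta:=\delta_i\Pm_\varepsilon$. Using \eqref{eq:first} at time $\varepsilon$, we get
\[
\delta_i(P_{t+h}-P_t)=(\vartheta P_h-\vartheta)P_{t-\varepsilon}+\bE_i[\pi_{t+h-\eta}-\pi_{t-\eta};\eta<\varepsilon].
\]
The measure $\vartheta(P_h-\Pm_h)$ is positive, and its mass is at most $\|\vartheta-\vartheta\Pm_h\|_1$. Hence
\[
\|\vartheta P_h-\vartheta\|_1\le2\|\vartheta\Pm_h-\vartheta\|_1\le2h\|Q\Pm_\varepsilon\|,
\]
which is finite by Lemma~\ref{LMdisc}. Divide by $h$ and apply Fatou's lemma.
\end{proof}

The measure $\xi_0=\nu\Phi_0+\beta\mu$ is finite, and
\[
\xi_0\Pm_t(j)=\int_t^\infty\nu\Pm_r(j)\,dr+\beta\mu_j\bP_j(\eta>t)
\]
decreases in $t$. By Lemma~\ref{LMdisc}, $w_t:=-\frac d{dt}\xi_0\Pm_t$ is a smooth $\ell^1$-valued function on $(0,\infty)$. It is non-negative and integrable, it satisfies $w_{t+r}=w_t\Pm_r$, and its Laplace transform is $\xi_\lambda$. Consequently
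\begin{equation}\label{eq:Bern}
\frac{\Delta(\lambda)}\lambda=\frac\gamma\lambda+\int_0^\infty e^{-\lambda t}\|w_t\|_1\,dt,
\end{equation}
where $\|w_t\|_1$ is non-increasing. Thus $\Delta$ is a Bernstein function, and $1/\Delta$ is the Laplace transform of a Radon measure $U$ on $[0,\infty)$. Comparing Laplace transforms, we find that $\pi=U*w$ almost everywhere.

\begin{lemma}\label{LMren}
If the distributional derivative $U'$ is a locally integrable function on $(t_1,\infty)$, then $t_X\le t_1$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, equal to $1$ near $0$ and to $0$ on $[\varepsilon,\infty)$. The function $U*((1-\psi)w)$ is smooth. On $(t_1+\varepsilon,\infty)$ the function $U*(\psi w)$ has the locally Bochner integrable derivative $U'*(\psi w)$. Since $\varepsilon$ is arbitrary and $\pi$ is continuous, $\pi$ is differentiable in $\ell^1$ at almost every $s>t_1$. For such $s$ and all $r\ge s$,
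\[
\|\pi_{r+h}-\pi_r\|_1\le\|\pi_{s+h}-\pi_s\|_1=O(h).
\]
Lemma~\ref{LMlip} now gives $t_X\le s$.
\end{proof}

The next lemma uses the standard proof of Kolmogorov's inequality for conjugate functions.

\begin{lemma}\label{LMkol}
As $N\to\infty$ through values with $\Delta(N)\ge N/\log^2N$,
\[
\int_N^{2N}\frac{\tau\,d\tau}{|\Delta(\ii\tau)|}\le N^{1+o(1)}.
\]
\end{lemma}

\begin{proof}
Consider $f(\lambda):=-\ii\lambda/\Delta(\lambda)$ on the rectangle $0\le\Re\lambda\le N$, $N\le\Im\lambda\le2N$. The sine transform of an integrable non-increasing function is non-negative, so $\Re f\ge0$ by \eqref{eq:Bern}. Hence $\Re f^p\ge\cos(p\pi/2)|f|^p$ for $0<p<1$. As $\Delta$ is a Bernstein function,
\[
|\Delta(\lambda)|\ge\Delta(\Re\lambda)\ge\Delta(N)\Re\lambda/N,
\]
and therefore $|f(\lambda)|\le3N\log^2N/\Re\lambda$. The integral of $|f|^p$ over the three sides off the imaginary axis is thus at most $CN\log^2N$. Cauchy's theorem for $f^p$ gives $\int_N^{2N}|f(\ii\tau)|^pd\tau\le CN\log^2N$. By \eqref{eq:low}, $|f(\ii\tau)|\le CN$. So $\int_N^{2N}|f(\ii\tau)|d\tau\le CN^{2-p}\log^2N$ for every $p<1$.
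\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}~(1) and (2)]
By Lemma~\ref{LMeig} and Proposition~\ref{PROfin}~(2), only the upper bounds for $t_X$ in terms of $s_X$ remain. We may assume $s_X<\infty$. Fix $0<y<1/s_X$. The function
\[
G(t):=\int_{[0,t]}(t-s)U(ds)=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\frac{e^{\lambda t}}{\lambda^2\Delta(\lambda)}d\lambda
\]
satisfies $G'''=U'$. Let $N$ run through the large powers of $2$, and put $x_N:=y\log N$. By Lemma~\ref{LMharnack},
\begin{equation}\label{eq:rect}
|\Delta(x+\ii\tau)|\ge N^{-o(1)}|\Delta(\ii\tau)|,\qquad-x_N\le x\le1,\quad N\le\tau\le2N .
\end{equation}
Together with \eqref{eq:low}, this allows us to deform the upper end of the contour into a staircase. It consists of the vertical segments from $-x_N+\ii N$ to $-x_N+2\ii N$ and the horizontal segments joining them. The lower end is treated symmetrically, and the remaining bounded part contributes a smooth function.

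Let $J=[t_1,t_2]\subset(0,\infty)$, and differentiate the contribution of each segment three times. For a horizontal segment the result is at most $N^{1-yt_1+o(1)}$ on $J$. For a vertical segment it is
\[
V_N(t)=\frac{e^{-x_Nt}}{2\pi}\int_N^{2N}e^{\ii\tau t}\frac{-x_N+\ii\tau}{\Delta(-x_N+\ii\tau)}d\tau ,
\]
and Plancherel's theorem gives
\begin{equation}\label{eq:Pl}
\|V_N\|_{L^2(J)}\le e^{-x_Nt_1}N^{3/2+o(1)}.
\end{equation}
If $yt_1>3/2$, these bounds are summable over $N$, so $U'\in L^2(J)$. Lemma~\ref{LMren} gives $t_X\le3/(2y)$, which proves (1).

Now assume $T<\infty$ and $yt_1>1$. If $\Delta(N)\ge N/\log^2N$, we keep $x_N$. Then \eqref{eq:rect} and Lemma~\ref{LMkol} give $\sup_J|V_N|\le N^{1-yt_1+o(1)}$.

For the other $N$, concavity gives $\Delta(\tau)\le2\tau/\log^2\tau$ on $[N,2N]$. By Proposition~\ref{PROfin}~(1) and (3), $|\Delta|\ge|\Delta(\ii\tau)|/2$ on $D_{2y}(\tau)$ for these $\tau$. We may thus take $x_N:=2y\log N$ without losing \eqref{eq:rect}, and \eqref{eq:Pl} becomes $\|V_N\|_{L^2(J)}\le N^{-1/2+o(1)}$.

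The bound for the horizontal segments is unchanged. All bounds are again summable, so $t_X\le1/y$. This proves (2).
\end{proof}

\section{Range of smoothing times}\label{SEC6}

Theorem~\ref{THM2}~(2) shows that $t_X\le T$ for every $Q$-process. To attain the values in $[0,T]$, we add distant atoms to a jumping measure.

\begin{lemma}\label{LMres}
Let $\nu\in\cN$ have finite support, and let $\varepsilon>0$ and $0<t<T$. Put $\nu[k]:=\nu+\varepsilon\delta_k/m_k$. Then $\sup_k\|QP_t^{\nu[k]}\|=\infty$.
\end{lemma}

\begin{proof}
Choose $t<t'<T$, and let $k\to\infty$ along a sequence on which
\[
x_k:=2\pi^2v_k/m_k^3\le\log(1/m_k)/t' .
\]
Put $\omega:=2\pi/m_k$ and $\lambda_k:=\ii\omega-(L_k(\ii\omega)-2\pi\ii)/m_k$. By \eqref{eq:axis}, $|\lambda_k-\ii\omega|\le x_k$. For $\zeta$ in a bounded set, $\lambda_k+\zeta$ eventually lies in $D_{2/t'}(\omega)$. On this disc $L_k'=m_k+O(x_km_k^2)$ by \eqref{eq:d3}. Hence
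\[
L_k(\lambda_k+\zeta)=2\pi\ii+m_k\zeta+o(m_k).
\]
Also $u_{\lambda_k+\zeta}(j)\to0$ for each $j$ in the support of $\nu$. The characteristic function of $(\nu[k],0,0)$ at $\lambda_k+\zeta$ therefore converges to $|\nu|+\varepsilon\zeta$, locally uniformly in $\zeta$. By Hurwitz's theorem it has a zero at $\lambda_k-|\nu|/\varepsilon+o(1)$. Lemma~\ref{LMeig} gives
\[
\|QP_t^{\nu[k]}\|\ge\omega e^{-tx_k}/C\ge m_k^{-1+t/t'}/C\to\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{LMcont}
Let $\nu^n\to\nu$ in $\cN$ and $s>0$. Then $\|P_s^{\nu^n}-P_s^\nu\|\to0$ and $\|QP^\nu_s\|\le\liminf\|QP^{\nu^n}_s\|$. If $\|QP_s^{\nu^n}\|$ is bounded, then $\|QP_t^{\nu^n}-QP_t^\nu\|\to0$ for every $t>s$.
\end{lemma}

\begin{proof}
Let $i_n\in\bN$ converge to $i\in\oN$, and set $p^\nu_{\infty j}(r):=\pi_r(j)$. By \eqref{eq:res}, the Laplace transform of $p^{\nu^n}_{i_nj}$ converges to that of $p^\nu_{ij}$. The functions $e^{q_jr}p^{\nu^n}_{i_nj}(r)$ are non-decreasing, and $p_{ij}^\nu$ is continuous on $(0,\infty)$. So Helly's theorem gives $p^{\nu^n}_{i_nj}(s)\to p^\nu_{ij}(s)$. All these rows are probability vectors, so they converge in $\ell^1$ by Scheff\'e's lemma. Since $\oN$ is compact and the rows of $P_s^\nu$ are continuous on it, the first assertion follows.

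In particular each row of $QP_s^{\nu^n}$ converges in $\ell^1$, which gives the second assertion. The third follows from \eqref{eq:comm}, because $P^{\nu^n}_{t-s}\to P^\nu_{t-s}$ in norm and the rows of $P^\nu_{t-s}$ are uniformly tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}~(2) and (3)]
For $0<t<T$ and $M<\infty$, the set $\{\nu:\|QP_t^\nu\|>M\}$ is open in $\cN$ by Lemma~\ref{LMcont} and dense by Lemma~\ref{LMres}. The set $\{\nu:|\nu|>M\}$ is open as well, and it is dense because $m_k\to0$. Intersecting these sets over rational $t$ and integer $M$ proves (3).

If $\nu$ has finite support, then $X^\nu$ is a Doob process with $\pi_r=\nu P^\nu_r/|\nu|$. By the backward equation, $\pi$ is Lipschitz with constant $2\max\{q_k:\nu_k>0\}$. So Lemma~\ref{LMlip} bounds $\|QP_s^\nu\|$, for each $s>0$, in terms of the support alone. In particular the smoothing time is $0$. By Lemma~\ref{LMcont}, the map $\nu\mapsto QP_s^\nu$ is norm continuous on the measures carried by a fixed finite set.

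It remains to attain a given $t\in(0,T)$. Choose $T>s_1>s_2>\cdots$ with limit $t$. We construct finitely supported measures $\nu^n$ with $\|QP_t^{\nu^n}\|>n-1$, starting from $\nu^1:=\delta_0$ and $r_0:=1$. Given $\nu^n$, put
\[
d_n(\nu):=\max_{l\le n}\|QP^\nu_{s_l}-QP^{\nu^n}_{s_l}\| .
\]
By Lemma~\ref{LMcont} there is $r_n\in(0,r_{n-1}/2]$ such that, whenever $\|\nu-\nu^n\|_m\le2r_n$,
\begin{itemize}
\item[(a)] $\|QP_t^\nu\|>n-1$;
\item[(b)] $\|QP_t^\nu\|\le n$ implies $d_n(\nu)<2^{-n}$.
\end{itemize}
By Lemma~\ref{LMres}, $d_n(\nu^n+r_n\delta_k/m_k)>1$ for some $k$. By continuity there is $\varepsilon\in(0,r_n)$ such that $\nu^{n+1}:=\nu^n+\varepsilon\delta_k/m_k$ satisfies $d_n(\nu^{n+1})=2^{-n}$. Then $\|QP_t^{\nu^{n+1}}\|>n$ by (b).

The limit $\nu$ of this sequence satisfies $\|\nu-\nu^n\|_m\le2r_n$ for all $n$. Hence $\|QP_t^\nu\|=\infty$ by (a). By lower semicontinuity, $\|QP_{s_l}^\nu\|\le\|QP_{s_l}^{\nu^l}\|+1<\infty$ for every $l$. The smoothing time of $X^\nu$ is therefore $t$.
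\end{proof}

\section{Birth and death processes with finite jumping measure}\label{SEC7}

\subsection{Criterion for immediate smoothing}

\begin{proof}[Proof of Theorem~\ref{THM3}]
Assume first that the upper limit is finite, and fix $y>0$. We claim that $|u_\lambda(k)|\le C$ on $D_y(\tau)$ for large $\tau$. Let $\kappa$ and $j$ be as in Lemma~\ref{LMcomp}. If $\kappa\ge\tau^{1/2}$, the claim follows from the second bound in \eqref{eq:d2}. Otherwise $v_j\le C/\tau$, so that $m_j\le C/\log\tau$ and $\varphi_k/\tau\le C/\log\tau$. Then it follows from the first bound.

If $0<|\nu|<\infty$, dominated convergence now gives $\Delta=\gamma+|\nu|+\beta z+o(1)$ on $D_y(\tau)$. Since $0<\arg z(\lambda)\le\arg\lambda\le3\pi/4$, the disc contains no zero for large $\tau$. If $\nu=0$, then $\Delta=\gamma+\beta z$ has no zero in the upper half-plane. In both cases $s_X=0$, and $t_X=0$ by Theorem~\ref{THM2}~(1).

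Assume next that $m_k\log(1/v_k)\to\infty$ along a sequence. Choose an integer multiple $\omega$ of $2\pi/m_k$ with $\omega\sim v_k^{-1/4}$, and note that $1/m_k=o(\log\omega)$. Let $\nu\ne0$ have finite support and let $\varepsilon>0$. By Lemma~\ref{LMdisc}, the characteristic function of $(\nu+\varepsilon\delta_k,0,0)$ at $\ii\omega+\zeta/m_k$ converges locally uniformly to $|\nu|+\varepsilon(1-e^{-\zeta})$. This limit has a zero. By Hurwitz's theorem and Lemma~\ref{LMeig},
\[
\|QP_t^{\nu+\varepsilon\delta_k}\|\ge\omega^{1-o(1)}\to\infty\qquad\text{for every }t>0 .
\]
The sets $\{\nu:\|QP_n^\nu\|>n\}$, $n\ge1$, are therefore open and dense among the finite non-zero measures with the $\ell^1$-norm. Any $\nu$ in their intersection gives a Doob process with $t_X=\infty$.
\end{proof}

\subsection{Optimality of the factor $3/2$}
We spread the jumping measure over sparse random sets. As for random Cayley graphs \cite{AR94}, this makes the relevant Fourier coefficients small. A fourth moment computation shows that the convolution powers nevertheless remain rough.

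Let $b_k=2k\log k\,(\log\log k)^2$ for $k\ge16$, $b_k=1$ for $k<16$, and $a_k=b_k/2$ for $k\ge1$. By Section~\ref{SECex},
\[
e_k=m_k-m_{k+1}\sim2/b_k,\qquad m_k\sim1/\log\log k,\qquad v_k=O\big(1/(k\log^2k)\big).
\]
Under $\bP_j$, a state $i\le j$ is visited before $\eta$ with probability $2^{i-j}$, and the total time spent there is then exponential with mean $2/b_i$. By Minkowski's inequality every $L^r(\bP_j)$-norm of $\sigma_{j+1}$ is $O(1/b_j)$. By the Marcinkiewicz-Zygmund inequality every $L^r(\bP_k)$-norm of $\eta-m_k$ is $O(k^{-1/2})$. Hence
\begin{equation}\label{eq:tail}
\bP_k(|\eta-m_k|>1/\log k)=O(k^{-r})\qquad\text{for every }r .
\end{equation}

For a large integer $K$ put
\[
N:=K^{1/2},\quad m:=m_K,\quad d:=\lceil N^m\rceil,\quad\Lambda:=\log^2K,\quad W:=m_K-m_{2K}.
\]
From now on $o(1)$ refers to $K\to\infty$. We have $d\to\infty$, $d=N^{o(1)}$ and $1/\Lambda\le W\le1/\log K$. Choose $k_1,\dots,k_d$ independently in $[K,2K)$, each equal to $k$ with probability $e_k/W$, and write $\mathbb E$ for the expectation over this choice. Put $\chi(\lambda):=d^{-1}\sum_iu_\lambda(k_i)$. Fix a smooth $\psi$ with $1_{[1,2]}\le\psi\le1_{[1/2,3]}$, and let
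\[
g_l(s):=\frac1{2\pi}\int\psi(\tau/N)\chi(\ii\tau)^le^{\ii\tau s}d\tau,\qquad l\ge0 .
\]

\begin{lemma}\label{LMrand}
Fix $0<y<1/2$ and $t>1$, and put $n:=\lceil t/m\rceil$. For large $K$ there is a choice of $k_1,\dots,k_d$ such that
\begin{itemize}
\item[(1)] $|\chi(-x+\ii\tau)|\le C\Lambda$ for all $\tau\ge2$ and $0\le x\le y\log\tau$;
\item[(2)] $\|g_n\|_{L^1(\mathbb R)}\ge N^{(1-t)/2-o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The partial sums of $\sum e_ke^{-\ii\theta m_k}$ over $[K,2K)$ are Riemann sums of $\int e^{-\ii\theta s}ds$ with mesh at most $1/K$. Summation by parts therefore gives, for real $\theta\ne0$,
\begin{equation}\label{eq:osc}
\big|\mathbb E[Y_{k_1}e^{-\ii\theta m_{k_1}}]\big|\le CV\big(\Lambda/|\theta|+|\theta|/K\big)
\end{equation}
whenever the supremum and the variation of $(Y_k)$ on $[K,2K)$ are at most $V$.

We first show that (1) fails with probability $O(1/K)$. Choose $y'>y$ and $0<\delta<1/4$ with $y'(1+\delta)<1/2$, and write $\lambda=-x+\ii\tau$. By \eqref{eq:d2} there is $\tau_0$ such that $|u_\lambda(k)|\le e^{-B_k}\tau^{y'm}$ for $\tau\ge\tau_0$ and $k\ge K$. For $\tau\le\tau_0$ we have $|u_\lambda(k)|\le e^{Cm}$. Since $\eta$ contains the first holding times at the states $j\ge2K$ as independent summands,
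\[
e^{2B_k}\ge\tau^2\sum_{j\ge2K}q_j^{-2}\ge\tau^2/(N\Lambda)^2,\qquad k<2K.
\]
So $|\chi(\lambda)|\le1$ for $\tau\ge N^{1+\delta}$ when $K$ is large.

Let $\tau_0\le\tau\le N^{1+\delta}$. Applying \eqref{eq:d3} to the differences $L_k-L_{k+1}$, we see that \eqref{eq:osc} holds for $Y_k=u_\lambda(k)e^{\ii\tau m_k}$ with $V=C\tau^{y'm}(1+\tau^2/K)$. Thus
\[
|\mathbb E\chi(\lambda)|\le C\Lambda\tau^{y'm}(1/\tau+\tau/K+\tau^3/K^2)\le C\Lambda .
\]
Moreover $d\tau^{-2y'm}\ge N^{m/C}$, which grows faster than $\log K$. By Hoeffding's inequality, the probability that $|\chi(\lambda)-\mathbb E\chi(\lambda)|>1$ is smaller than any power of $1/K$. As $|\chi'|\le K$ in this range, a union bound over a net of polynomial size proves the claim about (1).

We turn to (2). Note that $d^n=N^{t+o(1)}$ and $(4n)^{4n}=N^{o(1)}$. For $\tau\le2N$, \eqref{eq:axis} gives $\mathbb E|\chi(\ii\tau)|^2\ge1/(2d)$. Since $|\chi(\ii\tau)|\le1$, the average of $|\chi(\ii\tau)|^2$ over $[N,2N]$ is at least $1/(4d)$ with probability at least $1/(4d)$. On this event, Plancherel's theorem and Jensen's inequality give
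\begin{equation}\label{eq:L2}
\|g_n\|_{L^2}^2\ge N^{1-t-o(1)}.
\end{equation}

Next, $\mathbb E\|g_n\|_{L^4}^4$ is at most the integral of
\[
\big|\mathbb E\big[\chi(\ii\tau_1)^n\chi(\ii\tau_2)^n\chi(-\ii\tau_3)^n\chi(-\ii\tau_4)^n\big]\big|
\]
with respect to $d\tau_1d\tau_2d\tau_3$, where $\tau_4=\tau_1+\tau_2-\tau_3$ and all four variables lie in $[N/2,3N]$. Expand the product, and group the terms by the partition of the $4n$ factors into blocks with the same sample index. There are $N^{o(1)}$ partitions, and one with $p$ blocks has weight at most $d^{p-4n}$. Let $\theta$ be the sum of the signed frequencies in a block, so that $|\theta|\le12nN$. By \eqref{eq:axis} for differences, \eqref{eq:osc} applies to this block with $V=1$. Its expectation is thus bounded by $1\wedge(C\Lambda/|\theta|)$, which is at most $1/d$ for a singleton.

If each block contains the four frequencies equally often, then $p\le n$, and the partition contributes at most $CN^3d^{-3n}$. Otherwise, for some block, $\theta$ is a non-zero linear form in $\tau_1,\tau_2,\tau_3$ with integer coefficients. The bound for this block has integral at most $N^{2+o(1)}$. We bound all other singletons by $1/d$ and the remaining blocks by $1$. As at most $2n$ blocks are not singletons, the partition contributes at most $N^{2+o(1)}d^{1-2n}$. Since $t>1$, we conclude that $\mathbb E\|g_n\|_{L^4}^4\le N^{2-2t+o(1)}$.

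Recall that $d=N^{o(1)}$. By Markov's inequality, $\|g_n\|_{L^4}^4\le N^{2-2t+o(1)}$ outside an event of probability $d^{-2}$. With positive probability this bound holds together with (1) and \eqref{eq:L2}. H\"older's inequality $\|g_n\|_{L^1}\ge\|g_n\|_{L^2}^3/\|g_n\|_{L^4}^2$ then gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}~(3)]
In the setting of Lemma~\ref{LMrand}, put $\varepsilon:=\Lambda^{-2}$ and $J:=[nm-m/4,nm+m/4]$. Let $\rho$ be the probability law with Laplace transform $\chi$. Then $g_l=g_0*\rho^{*l}$, and $g_0(s)=N\check\psi(Ns)$ for a fixed Schwartz function $\check\psi$. By \eqref{eq:tail}, all but $O(lN^{-r})$ of the mass of $\rho^{*l}$ lies within $2l/\log K$ of $lm$, for every $r$. Note that $n/\log K=o(m)$. Hence the $L^1$-norm of $g_n$ outside $J$ is $O(nN^{-r})$, and that of $g_l$ on $J$ is $O((l+1)N^{-r})$ for $l\neq n$. As $\varepsilon^n=N^{-o(1)}$, it follows that
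\begin{equation}\label{eq:rough}
N\Big\|\sum_{l\ge0}\varepsilon^lg_l\Big\|_{L^1(J)}\ge N^{(3-t)/2-o(1)}.
\end{equation}

Take $y_j\uparrow1/2$ and $t_j\uparrow3$ strictly increasing. We apply this construction with $y_j$, $t_j$ and a rapidly increasing sequence $K_j$, and mark the resulting objects with the index $j$. Write $\Psi_j$ for the kernel $g_0$ at stage $j$, and $\vartheta_j$ for the empirical distribution of the sample. Put
\[
\nu:=\Big(1-\sum_{j\ge1}\varepsilon_j\Big)\delta_0+\sum_{j\ge1}\varepsilon_j\vartheta_j .
\]
Then $X=X^\nu$ is a Doob process. Its measure $U$ is the renewal measure of the law of $\eta$ under $\bP_\nu$. Write this law as $\rho_j^-+\varepsilon_j\rho_j+\rho_j^+$, where $\rho_j^-$ comes from $\delta_0$ and the earlier stages, and $\rho_j^+$ from the later ones. We choose the $K_j$ successively so large that:
\begin{itemize}
\item[(a)] $\varepsilon_j\le2^{-j-1}$, and $\varepsilon_j|\chi_j|\le2^{-j}$ in the region of Lemma~\ref{LMrand}~(1);
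\item[(b)] the left-hand side of \eqref{eq:rough} at stage $j$ is at least $j$;
\item[(c)] $\|\Psi_j*\rho_j^-\|_{L^1}\le1/N_j$, and $\rho_j^+$ has mass at most $1/N_j$.
\end{itemize}
The first requirement in (c) can be met for the following reason. The measure $\rho_j^-$ is a combination, with coefficients at most $1$, of finitely many laws fixed before $K_j$ is chosen. Each has a density with integrable second derivative, and $\psi$ vanishes near $0$. So the norm is $O(N_j^{-2})$.

Let $y<1/2$. By (a), Lemma~\ref{LMdisc} and dominated convergence, $\Delta(-x+\ii\tau)\to1$ as $\tau\to\infty$, uniformly in $0\le x\le y\log\tau$. Hence $s_X\le2$.

Put $U_j:=\sum_l\varepsilon_j^l\rho_j^{*l}$. Then $U=U_j+(\rho_j^-+\rho_j^+)*U*U_j$, the mass of $U_j$ is at most $2$, and $\sup_sU([s,s+1])<\infty$. So (b) and (c) imply
\begin{equation}\label{eq:blow}
N_j\|\Psi_j*U\|_{L^1(J_j)}\to\infty ,
\end{equation}
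where the intervals $J_j$ converge to the point $3$.

Suppose that $t_X<t'<3$. Then $\pi_r=\nu P_r$ is Lipschitz in $\ell^1$ on $[t',\infty)$. By the Markov property, the translate $U(r+\cdot)$ on $(0,\infty)$ is the convolution of $U$ with the law of $\eta$ under $\bP_{\pi_r}$. It is therefore Lipschitz in $r\ge t'$, in total variation on bounded sets. Thus $U'$ is a locally finite signed measure on $(t',\infty)$. Since $\psi$ vanishes near $0$, $N_j\Psi_j$ is the derivative of $N_j\phi(N_j\,\cdot)$ for a fixed Schwartz function $\phi$. Splitting $U$ by a smooth cut-off around $3$, we see that the quantity in \eqref{eq:blow} is bounded. This is a contradiction.

Hence $t_X\ge3$ and $s_X\le2$. By Theorem~\ref{THM2}~(1), both are equalities.
\end{proof}

\appendix

\section{Resolvents of birth and death processes}\label{APP}

We collect the known results on which the paper relies. By \cite[\S7.6]{WY92}, in the form given in \cite[Theorem~B.1]{L22}, the non-minimal $Q$-processes correspond to the non-negative triples $(\nu,\gamma,\beta)$, up to a positive factor, such that
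\[
\sum_k\nu_km_k<\infty,\qquad|\nu|+\beta>0,\qquad\beta=0\ \text{ if $\infty$ is an exit}.
\]
We assign the triple $(0,1,0)$ to the minimal process. For $\alpha\ge0$ put $\xi_\alpha(j):=\nu\Phi_\alpha(j)+\beta\mu_ju_\alpha(j)$. Then $\xi_\alpha=\xi_0-\alpha\xi_0\Phi_\alpha$ and $\Delta(\alpha)=\gamma+\alpha\xi_\alpha1$. The resolvent of the process is
\begin{equation}\label{eq:res}
R_\alpha(i,j)=\Phi_\alpha(i,j)+u_\alpha(i)\frac{\xi_\alpha(j)}{\Delta(\alpha)},\qquad\alpha>0 .
\end{equation}
The process is honest exactly when $\gamma=0$. It is a Doob process exactly when $\beta=0$ and $|\nu|<\infty$, and in that case it returns to $\bN$ according to $\nu/(\gamma+|\nu|)$.

By \cite[Theorem~4.2 and Lemma~4.4]{L22}, every $Q$-process has a modification which is a Ray process on $\oN$ together with an isolated trap. In particular $R_\alpha$ maps $C(\oN)$ into itself. Letting $i\to\infty$ in \eqref{eq:res} shows that $R_\alpha(\infty,\cdot)$ is the measure $\xi_\alpha/\Delta(\alpha)$ on $\bN$, with no mass at $\infty$. The Ray process is a Feller process when $\beta>0$ or $|\nu|=\infty$, by \cite[Lemma~6.2]{L22}. Finally, $R_\alpha C(\oN)\subset\cD_X$ for every $Q$-process, by \cite[Theorem~6.3]{L22} and the remarks on Doob processes that follow its proof.

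\end{document}
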